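\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spincm}{\mathrm{Spin}^{c_-}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\rKO}{\widetilde{KO}{}}

\title[Non-smoothable families over surfaces and spheres]{Non-smoothable families of 4-manifolds over surfaces and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

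\begin{document}

\begin{abstract}
Konno and Nakamura, following Baraglia, constructed non-smoothable bundles over tori whose fibers have a simply-connected indefinite summand $M$ with $|\sigma(M)|>8$. The dimension of their tori grows with $M$. We show that any simply-connected summand with $b_2>0$ suffices, and that the base can be $S^2$ or $T^2$. This dimension is optimal. In particular $\pi_1(\Diff(X))\to\pi_1(\Homeo(X))$ is not surjective for any closed simply-connected smooth 4-manifold $X$ with $b_2(X)>0$. We also extend the gauge-theoretic obstruction to every non-zero signature, and give 4-manifolds for which $\pi_k(\Diff(X))\to\pi_k(\Homeo(X))$ fails to be surjective for infinitely many $k$.
\end{abstract}

\maketitle

\section{Introduction}

Building on work of Kato, Konno and Nakamura~\cite{KKN}, Baraglia~\cite{B} showed that every closed, simply-connected, smooth, indefinite 4-manifold $M$ with $|\sigma(M)|>8$ is the fiber of a non-smoothable bundle over a torus. Konno and Nakamura~\cite[Theorem~1.1]{KN} used the $\Pin^-(2)$-monopole equations to extend this to smooth 4-manifolds $X$ homeomorphic to
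\begin{equation}\label{eq:KN}
M\#_{i=1}^{p}(S^1\times Y_i)\#_{j=1}^{q}(S^2\times\Sigma_j),
\end{equation}
where the $Y_i$ are closed oriented 3-manifolds and the $\Sigma_j$ are closed oriented surfaces of positive genus. With $n=\min\{b_+(M),b_-(M)\}$, their base is $T^n$ for non-spin $M$ and $T^{n-1}$ for spin $M$. It follows that
\[
i_k\colon\pi_k(\Diff(X))\to\pi_k(\Homeo(X))
\]
is not an isomorphism for some undetermined $k<n$. Lin and Xie~\cite{LX} have since proved that $\Diff(X)\to\Homeo(X)$ is never a weak equivalence for compact orientable $X$. That result does not provide a non-smoothable bundle with fiber $X$, but they do construct one over a 3-manifold after adding sufficiently many copies of $S^2\times S^2$ to the fiber. Our first theorem removes the hypotheses on the signature and on the other summands in \eqref{eq:KN}, and lowers the dimension of the base to two:

\begin{theo}\label{thm:main}
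Let $X$ be a smooth 4-manifold homeomorphic to $M\#N$, where
\begin{itemize}
\item $M$ is a closed simply-connected topological 4-manifold with $b_2(M)>0$; and
\item $N$ is any closed topological 4-manifold, orientable or not.
\end{itemize}
Then, for $B=S^2$ and for $B=T^2$, there is a non-smoothable $\Homeo(X)$-bundle
\[
X\to E\to B.
\]
In fact the manifold $E$ admits no smooth structure. The same holds for every closed smooth 4-manifold $X$ containing a locally flat 2-sphere that is non-zero in $H_2(X;\Z_2)$.
\end{theo}

As in \cite{KN}, a bundle is \emph{non-smoothable} if its structure group cannot be reduced to $\Diff(X)$. A smoothable bundle over a smooth manifold has a smooth total space. Manifolds are connected unless they arise as boundaries or preimages.

The proof also gives information on the cokernel of $i_1$:

\begin{cor}\label{cor:main}
For $X$ homeomorphic to $M\#N$ as in Theorem~\ref{thm:main}, the map
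\[
\pi_1(\Diff(X))\to\pi_1(\Homeo(X))
\]
is not surjective, and a subgroup of its cokernel surjects onto $\Z_2^{b_2(M)}$. If $X$ is simply-connected and definite, the cokernel contains $\Z^{b_2(X)}$.
\end{cor}

\begin{rem}\label{rem:sharp}
Theorem~\ref{thm:main} is sharp in two respects.
\begin{enumerate}
\item Let $X=X'\#(S^2\times S^2)$, with $X'$ closed, smooth, simply-connected and indefinite, and $\sigma(X')\neq0$. Then $i_0$ is surjective by \cite{W,P,Q}, so every $X$-bundle over a 1-complex is smoothable. Thus the dimension two cannot be lowered, even within the class \eqref{eq:KN}.
\item The homotopy fiber of $BO(5)\to B\Homeo(S^4)$ is $\Top(4)/O(4)$, which is 2-connected. Thus every $S^4$-bundle over a complex of dimension at most three is smoothable, and the hypothesis $b_2(M)>0$ cannot be dropped.
\end{enumerate}
\end{rem}

\begin{rem}
The only closed 4-manifold for which we know non-surjectivity of $i_1$ to have been recorded is the $K3$ surface, by Baraglia and Konno~\cite{BK}; see \cite{KMT} for manifolds with boundary. The work closest to our proof is that of Orson, Powell and Randal-Williams~\cite[Theorem~2.3(D)]{OPR}, who use surgery to realize Kirby--Siebenmann classes by loops of \emph{block} homeomorphisms. We carry out such a surgery inside a simply-connected piece of $X$, keep track of $p_1$, and pass to actual loops by the pseudo-isotopy theorem of Perron and Quinn.
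\end{rem}

For the manifolds of Konno and Nakamura that are not simply-connected, a circle is enough:

\begin{theo}\label{thm:circle}
Let $X$ be a smooth 4-manifold homeomorphic to \eqref{eq:KN}, where $M$ is closed, simply-connected, smooth and indefinite, $|\sigma(M)|>8$, and $p+q>0$. Then there is a $\Homeo(X)$-bundle over $S^1$ whose total space admits no smooth structure. In particular $i_0$ is not surjective.
\end{theo}

When $M$ splits off $S^2\times S^2$ smoothly, this is essentially contained in Galvin's realization of the Casson--Sullivan invariant~\cite[Theorem~1.1]{G}. We include a short direct proof.

Gauge theory can detect non-smoothable bundles whose total spaces are smoothable~\cite{KKN}. Combining our loops with the constraints of \cite{B,KN}, we find such bundles for definite $M$ and for $0<|\sigma(M)|\le 8$ as well:

\begin{theo}\label{thm:gauge}
Let $X$ be a smooth 4-manifold homeomorphic to \eqref{eq:KN}, where
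\begin{itemize}
\item $M$ is closed, simply-connected, smooth and non-spin, with $\sigma(M)\neq0$; and
\item $p$ and $q$ are any non-negative integers.
\end{itemize}
Set $n=\min\{b_+(M),b_-(M)\}\ge0$. Then there is a non-smoothable $\Homeo(X)$-bundle
\[
X\to E\to T^n\times S^2
\]
such that the manifold $E$ admits a smooth structure.
\end{theo}

A spin $M$ with $\sigma(M)\ne0$ is already covered by \cite{KN}, by the theorems of Rokhlin and Donaldson.

Finally we consider spheres of higher dimension:

\begin{theo}\label{thm:higher}
Let $X$ be a closed smooth 4-manifold and let $j\ge0$.
\begin{itemize}
\item If $X$ is homeomorphic to $N\#(S^1\times S^3)$ for some closed topological 4-manifold $N$, there is a $\Homeo(X)$-bundle over $S^{8j+3}$ whose total space admits no smooth structure. Hence $i_{8j+2}$ is not surjective.
\item If $X$ is homeomorphic to $S^4$, there is such a bundle over $S^{8j+4}$. Hence $i_{8j+3}$ is not surjective.
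\end{itemize}
\end{theo}

Together with Theorem~\ref{thm:main}, this shows that every closed simply-connected smooth 4-manifold is the fiber of a non-smoothable bundle over $S^2$ or $S^4$.

To our knowledge, no 4-manifold was known for which $i_k$ is non-surjective for infinitely many $k$. For $S^4$, the case $k=3$ follows from \cite[Theorem~8.7A]{FQ}, and the cases $k=6,9,13$ follow from \cite{LX}. Galatius and Randal-Williams~\cite{GRW} found $\R^4$-bundles with non-zero Pontryagin classes in all degrees, but not over spheres. The bundles over spheres of Krannich and Kupers~\cite{KK} have rank at least six. Our bundles are torsion. They come from Adams periodicity, which Crowley, Schick and Steimle~\cite{CSS} applied in a similar way to diffeomorphisms of $D^6$.

We do not decide whether every closed smooth 4-manifold, for instance an aspherical one, is the fiber of a non-smoothable bundle. Nor do we know whether Theorem~\ref{thm:gauge} holds for $\sigma(M)=0$, or whether every $k$ occurs in a statement like Theorem~\ref{thm:higher}.

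In Section~\ref{sec:loops} we construct the loops of homeomorphisms. In Section~\ref{sec:constraints} we state the gauge-theoretic constraints and compute the index that enters them. Section~\ref{sec:R4} constructs topological $\R^4$-bundles over spheres, and Section~\ref{sec:proofs} contains the proofs of the results above.

\section{Loops of homeomorphisms from surgery}\label{sec:loops}

We use the following facts. The first two are in \cite{KS}. The third is \cite[Theorem~8.7A]{FQ}; see also \cite{GGHKP}.
\begin{enumerate}
\item[(K1)] There is a fibration sequence $BO\to B\Top\to B(\Top/O)$ of infinite loop spaces, and $\Top/O$ has finite homotopy groups. The Kirby--Siebenmann class $\ks\in H^4(B\Top;\Z_2)$ vanishes on $BO$. Both $\ks$ and $p_1\in H^4(B\Top;\Q)$ are additive under Whitney sum. For a 6-manifold, $\ks$ is the only obstruction to smoothing, also in the relative case.
\item[(K2)] The groups $\pi_i(G/\Top)$ for $i=4,5,6$ are $\Z,0,\Z_2$. The stable bundle underlying a suitable generator of $\pi_4(G/\Top)$ has $p_1=24$ and $\ks=1$.
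\item[(K3)] The map $\Top(4)/O(4)\to\Top/O$ is 5-connected. Hence $\pi_i(\Top(4)/O(4))$ is zero for $i\le2$ and $i=4$, and is $\Z_2$, detected by $\ks$, for $i=3$.
\end{enumerate}

The essential 4-dimensional input is the following theorem. Write $I=[0,1]$.

\begin{theo}[{Perron~\cite{P}, Quinn~\cite{Q}; see \cite[Theorem~1.5]{GGHKP}}]\label{thm:PQ}
Let $W$ be a compact simply-connected topological 4-manifold. Every homeomorphism of $W\times I$ that is the identity on $W\times\{0\}\cup\partial W\times I$ is isotopic to the identity relative to this subset.
\end{theo}

\begin{cor}\label{cor:level}
Every homeomorphism $F$ of $W\times I$ that is the identity on $\partial(W\times I)$ is isotopic, relative to $\partial(W\times I)$, to a level-preserving homeomorphism.
\end{cor}

\begin{proof}
Let $F_t$ be an isotopy from $F$ to the identity given by Theorem~\ref{thm:PQ}, and let $f_t$ be its restriction to $W\times\{1\}$. Then $f_0=f_1=\mathrm{id}$. Put $G_t(x,s)=(f_{ts}(x),s)$. The isotopy $G_t^{-1}F_t$ is the identity on $\partial(W\times I)$, starts at $F$, and ends at $G_1^{-1}$.
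\end{proof}

Let $X$ be a closed topological 4-manifold. Let $W\subset X$ be a compact, simply-connected, oriented submanifold of codimension zero with non-empty locally flat boundary. Let $B$ be a closed oriented surface, fix a disk $D^2\subset B$, and put $Y=W\times D^2$. For $a\in H_2(W;\Z)$, let $\hat a\in H^4(Y,\partial Y;\Z)$ be the Poincar\'e dual of $a$. We also write $\hat a$ for its image in $H^4(X\times B;\Z)$. A loop $\gamma$ of homeomorphisms of $W$ fixing $\partial W$ extends by the identity to $X$. Regluing $X\times D^2\subset X\times B$ along $\gamma$ gives a bundle $E_\gamma\to B$.

\begin{prop}\label{prop:loops}
For every $a\in H_2(W;\Z)$ there are a loop $\gamma=\gamma_a$ and a homotopy equivalence $h\colon E_\gamma\to X\times B$, equal to the identity outside $Y$, such that
\begin{equation}\label{eq:classes}
\ks(E_\gamma)=h^*(\ks(X)+\hat a),\qquad p_1(E_\gamma)=h^*(p_1(X)+24\,\hat a),
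\end{equation}
with $\Z_2$ and $\Q$ coefficients respectively. The same conclusion holds for the loop $\gamma=\prod_i\gamma_{a_i}^{n_i}$ and the class $a=\sum_in_ia_i$, for any integers $n_i$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the 3-connected cover of $G/\Top$, and let $\iota\in H^4(\mathcal F;\Z)$ be the class taking the value $1$ on the generator in (K2). On $\mathcal F$ we have $p_1=24\iota$ and $\ks=\iota\bmod2$. Since $\pi_5(\mathcal F)=0$, the map $\iota\colon\mathcal F\to K(\Z,4)$ is 6-connected. As $\dim Y=6$, there is a map $\nu\colon Y/\partial Y\to\mathcal F$ with $\nu^*\iota=\hat a$.

Regard $\nu$ as a normal invariant of $Y$ relative to the boundary. Its surgery obstruction lies in $L_6(\Z)=\Z_2$. Altering $\nu$ on a small 6-ball by the generator of $\pi_6(G/\Top)$ changes this obstruction and leaves $\nu^*\iota$ unchanged. So we may assume that the obstruction vanishes. Topological surgery~\cite{KS} then gives a homotopy equivalence $f\colon Y'\to Y$ that is a homeomorphism on the boundary and has normal invariant $\nu$.

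Replace $Y\subset X\times B$ by $Y'$, and call the resulting manifold $E$. Extending $f$ by the identity gives a homotopy equivalence $h\colon E\to X\times B$. Its normal invariant is the composite of $\nu$ with the collapse $X\times B\to Y/\partial Y$. If $\xi$ is the underlying stable bundle of this composite, then $TE$ is stably isomorphic to $h^*(T(X\times B)\oplus\xi)$. (With the opposite sign convention for normal invariants, start from $-a$.) This gives \eqref{eq:classes} for $E$.

It remains to fiber $E$ over $B$. Write $Y=(W\times I)\times I$. Then $Y'$ is a simply-connected 6-dimensional $h$-cobordism on $W\times I$, relative to the boundary. By the topological $h$-cobordism theorem~\cite{KS}, there is a homeomorphism $\Phi\colon Y\to Y'$ such that $f\Phi$ is the identity on all of $\partial Y$ except the face $(W\times I)\times\{1\}$. On that face it is a homeomorphism $F$ of $W\times I$ fixing the boundary. Thus $E$ is obtained from $X\times B$ by cutting out $Y$ and regluing it by $F$ along this face.

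An isotopy of $F$ relative to the boundary does not change $E$, up to a homeomorphism that is the identity outside $Y$. By Corollary~\ref{cor:level} we may therefore assume that $F$ is level-preserving. It is then given by a loop of homeomorphisms of $W$ fixing $\partial W$, and $E=E_\gamma$ for this loop.

For the last assertion, perform the construction in disjoint subdisks of $D^2$. Reflecting a subdisk inverts the loop and changes the sign of the corresponding class $\hat a_i$.
\end{proof}

\section{Constraints from the families Dirac index}\label{sec:constraints}

We follow the notation of \cite{KN} for $\Spincm$-structures. Recall that $\Spincm(4)=\Spin(4)\times_{\{\pm1\}}\Pin^-(2)$ is a double cover of $SO(4)\times O(2)$. An oriented rank-four bundle $T$ has a $\Spincm$-structure with characteristic $O(2)$-bundle $L$ if and only if
\begin{equation}\label{eq:w2}
w_2(T)=w_2(L)+w_1(L)^2;
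\end{equation}
see \cite[Proposition~11]{N}. We write $\ell$ for the orientation local system of $L$, and $\tilde c_1$ for its twisted Euler class. An orientation of $L$ turns the structure into a $\Spin^c$-structure with determinant line bundle $L$.

The next theorem is the index-zero case of \cite[Theorem~1.1]{B} and of \cite[Corollary~3.2]{KN}.

\begin{theo}[Baraglia; Konno--Nakamura]\label{thm:constraint}
Let $X\to E\to B$ be a smooth bundle of closed oriented 4-manifolds over a closed manifold, with vertical tangent bundle $T_vE$.
\begin{enumerate}
\item Suppose that $T_vE$ has a $\Spin^c$-structure with $c_1^2=\sigma(X)$ on the fibers. Let $\calD\in K(B)$ be the index of the Dirac operators. Then $c_1(\calD)\,e(H^+(E))=0$, where $e$ is the Euler class with twisted integer coefficients.
\item Suppose that $T_vE$ has a $\Spincm$-structure with $\ell$ non-trivial and $\tilde c_1^2=\sigma(X)$ on the fibers. Let $\calD\in KO(B)$ be the index of the Dirac operators. Then $w_2(-\calD)\,w_{b_+^\ell}(H^+(E,\ell))=0$.
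\end{enumerate}
\end{theo}

In case (1), for $B=S^2$, the families index theorem gives
\begin{equation}\label{eq:index}
\langle c_1(\calD),[S^2]\rangle=\tfrac1{48}\langle c^3-p_1(E)\,c,[E]\rangle,
\end{equation}
where $c\in H^2(E;\Z)$ is the first Chern class of the $\Spin^c$-structure. The right-hand side does not depend on the smooth structure. We need a similar formula in case (2). Let $\lambda$ be the non-trivial real line bundle over $S^1$.

\begin{lem}\label{lem:index}
Let $E\to S^2$ be as in Theorem~\ref{thm:constraint}(2). Suppose that $E$ is the union of two compact topological submanifolds $E_1,E_2$ along their common boundary. Suppose also that there is a map $u\colon E\to S^1$ with $u(E_1)=\{1\}$, such that
\begin{itemize}
\item $L|_{E_2}$ is identified with $u^*(\lambda\oplus\R)$; and
\item $L|_{E_1}$ is a complex line bundle, trivialized on $\partial E_1$ by this identification, with relative Chern class $c\in H^2(E_1,\partial E_1;\Z)$.
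\end{itemize}
Then
\[
\langle w_2(\calD),[S^2]\rangle\equiv\tfrac1{48}\langle c^3-p_1(E)\,c,[E_1]\rangle\pmod 2.
\]
\end{lem}

\begin{proof}
Since $\Pin^-(2)\subset Sp(1)$, a $\Spincm$-structure induces a $\Spin^h$-structure with the same Dirac operator. The Atiyah--Bott--Shapiro construction gives a bordism invariant
\[
\alpha\colon\Omega_6^{\Spin^h}\to KO^{-2}(pt)=\Z_2;
\]
see \cite[Section~9.2]{FH}. Give $TE\cong T_vE\oplus TS^2$ the structure induced by the spin structure of $S^2$. By the real families index theorem~\cite{AS} and transitivity of push-forwards, $\alpha(E)$ is the push-forward of $\calD$ along $S^2\to pt$. As $\calD$ has rank zero, this is $\langle w_2(\calD),[S^2]\rangle$. On a $\Spin^c$ manifold, $\alpha$ is the image of the complex index under realification $K^{-2}(pt)\to KO^{-2}(pt)$, which is reduction mod 2.

The $O(2)$-bundle $\lambda\oplus\R$ over $S^1$ lifts to $\Pin^-(2)$. After fixing a lift, the $\Spincm$-structure on the interior of $E_2$ amounts to a spin structure. Perturb $u$, away from $E_1$, to be smooth near $V=u^{-1}(-1)$ and transverse to $-1$. Then $V$ is a closed spin 5-manifold in the interior of $E_2$. Since $\Omega_5^{\Spin}=0$, it bounds a compact spin manifold $U$.

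Attach $U\times[-1,1]$ to $E\times I$ along a tubular neighborhood $V\times[-1,1]\subset E\times\{1\}$. Extend $u$ over the new piece using the second coordinate. This gives a $\Spincm$ bordism from $E$ to a manifold $E'\supset E_1$ on which $u$ misses $-1$. Hence $E'$ is a $\Spin^c$ manifold, and its determinant line bundle has Chern class $c$, extended by zero. Therefore $\alpha(E)=\alpha(E')$ is the mod 2 reduction of
\[
\tfrac1{48}\langle c^3-p_1(E')\,c,[E']\rangle=\tfrac1{48}\langle c^3-p_1(E)\,c,[E_1]\rangle.\qedhere
\]
\end{proof}

\section{Topological $\R^4$-bundles over spheres}\label{sec:R4}

The aim of this section is the following result.

\begin{prop}\label{prop:R4}
For every $j\ge0$ there is an element $x_j\in\pi_{8j+4}(B\Top(4))$ of finite order whose image in $\pi_{8j+4}(B(\Top/O))$ is non-zero.
\end{prop}

Write $P^n(m)=S^{n-1}\cup_me^n$ for the Moore space. Put $P=P^5(2)$, and let $p\colon P\to S^5$ be the pinch map. In this section $\nu\in\pi_3^s$ and $\sigma\in\pi_7^s$ denote the usual 2-primary generators, of orders 8 and 16.

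\begin{lem}\label{lem:kappa}
There is a map $\kappa\colon P\to B\Top(4)$ whose restriction to $S^4$ is non-zero in $\pi_4(BG)=\pi_3^s$.
\end{lem}

\begin{proof}
Let $g\in\pi_4(B\Top)$ be the image of the generator in (K2). Let $v\in\pi_4(BO)$ be the generator with $p_1=2$, and put $t=g-12v$. The class $2t$ has $\ks=0$, so it comes from $\pi_4(BO)$. It also has $p_1=0$, so $2t=0$. Since $g$ is trivial in $\pi_4(BG)\cong\Z_{24}$ and $v$ maps to a generator, $t$ is non-zero there, and $w_4(t)=0$.

By (K3) and $\pi_3(BO(4))=0$, both $\pi_4(B\Top(4))$ and $\pi_4(B\Top)$ are extensions of $\Z_2$, by $\pi_4(BO(4))$ and $\pi_4(BO)$ respectively. Hence $\pi_4(B\Top(4))\to\pi_4(B\Top)$ is onto, with kernel generated by $TS^4$. A lift $y$ of $t$ has even Euler number, because $w_4(t)=0$. Subtracting a multiple of $TS^4$, we may assume that this number is zero. Then $2y$ is a multiple of $TS^4$ with Euler number zero, so $2y=0$. Thus $y$ extends over $P$.
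\end{proof}

The Adams self-map is not available on a Moore space of such low dimension. The next lemma replaces its first iterate.

\begin{lem}\label{lem:beta}
There is an element $\beta\in\pi_{12}(P)$ such that $16\beta=0$ and $p\beta\in\pi_{12}(S^5)$ stabilizes to $8\sigma$.
\end{lem}

\begin{proof}
The homotopy groups of $P$ are 2-groups, so we may localize at 2. We use the following facts from \cite{T}:
\[
\pi_7(S^4)=\Z_{(2)}\nu_4\oplus\Z_4,\quad\pi_{11}(S^4)=0,\quad\pi_{12}(S^4)=\Z_2,\quad\pi_4^s=0,\quad\langle\nu,8,\nu\rangle=8\sigma.
\]
The last of these is \cite[Lemmas~5.13 and~5.14]{T}.

Let $\chi\colon(D^5,S^4)\to(P,S^4)$ be the characteristic map. It induces a homomorphism
\[
\chi_*\colon\pi_7(S^4)\cong\pi_8(D^5,S^4)\to\pi_8(P,S^4),
\]
and $p_*\chi_*$ is the suspension, up to sign. Let $[\chi,\iota_4]\in\pi_8(P,S^4)$ be the relative Whitehead product~\cite{BM}. Since $\chi$ has degree two on $S^4$, naturality gives $\chi_*[\iota_4,\iota_4]=\pm2[\chi,\iota_4]$. It also gives $p_*[\chi,\iota_4]=0$. For one choice of sign, $2\nu_4\pm[\iota_4,\iota_4]$ has Hopf invariant zero, and so is killed by 4. Hence, for one choice of sign,
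\[
z=\chi_*\nu_4\pm[\chi,\iota_4]
\]
satisfies $8z=0$ and $p_*z=\pm\nu_5$.

Let $\mathcal G$ be the homotopy fiber of $S^4\to P$, so that $\pi_{k-1}(\mathcal G)=\pi_k(P,S^4)$. Then $z$ extends to a map $\bar z\colon P^8(8)\to\mathcal G$. The group $\pi_{11}(P^8(8))$ is in the stable range. As $\pi_4^s=0$, it is cyclic of order 8, generated by an element $\tilde\nu$ that projects to $\nu_8$. The element $w=\bar z\tilde\nu\in\pi_{12}(P,S^4)$ therefore satisfies $8w=0$. By the definition of Toda brackets, $p_*w$ stabilizes to $\pm\langle\nu,8,\nu\rangle=8\sigma$.

Finally consider the exact sequence
\[
\Z_2=\pi_{12}(S^4)\to\pi_{12}(P)\to\pi_{12}(P,S^4)\to\pi_{11}(S^4)=0.
\]
The element $w$ lifts to some $\beta\in\pi_{12}(P)$. Since $8\beta$ comes from $\pi_{12}(S^4)$, we have $16\beta=0$.
\end{proof}

We detect our bundles by the obstruction to $KO$-orientability. A stable spherical fibration $\xi$ over $Z$ is $KO$-orientable if and only if the composite $Z\to BG\to BGL_1(KO)$ is null~\cite{May}. The 3-connected cover of $BGL_1(KO)$ is the 4-connected space $B(B\Spin_\otimes)$. After localization at 2, this space is equivalent to $B(B\Spin_\oplus)$, by Adams and Priddy~\cite{AP}. Fix such an equivalence. For finite 3-connected complexes $Z$ we obtain a natural class
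\[
\theta(\xi)\in\rKO^1(Z)\otimes\Z_{(2)}.
\]
For $Z=S^k$ it defines a homomorphism on the finite group $\pi_k(BG)$. Since $\rKO^1(S^{8j+5})=\Z$, it follows that
\begin{equation}\label{eq:vanish}
\theta(\xi)=0\quad\text{for every $\xi$ over }S^{8j+5}.
\end{equation}

\begin{lem}\label{lem:theta}
We have $\theta(\kappa)=p^*\omega$, where $\omega$ is a generator of $\rKO^1(S^5)=\Z$.
\end{lem}

\begin{proof}
The set $[P,B(B\Spin_\otimes)]$ is $H^5(P;\Z)=\Z_2$, and its non-zero element corresponds to $p^*\omega$. So it suffices to show that $\kappa$ is not $KO$-orientable.

The Thom spectrum of $\kappa$ has the form $S^0\cup_\tau e^4\cup e^5$, where $\tau\in\pi_3^s$ is non-zero by Lemma~\ref{lem:kappa}. It has no rational cohomology in degree four. A $KO$-Thom class would therefore restrict to a class on $S^0\cup_\tau e^4$ that is a generator on $S^0$ and whose Pontryagin character has no component in degree four. This would say that the real $e$-invariant of $\tau$ vanishes. But that invariant is injective on $\pi_3^s$~\cite[Section~7]{A}.
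\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:R4}]
It suffices to find $x_j$ of finite order with non-zero image in $\pi_{8j+4}(BG)$. Indeed, such an element is a non-zero torsion element of $\pi_{8j+4}(B\Top)$, whereas the image of $\pi_{8j+4}(BO)=\Z$ is torsion-free by (K1). For $j=0$, take $x_0=\kappa|_{S^4}$.

Let $j\ge1$. Extend $\beta$ to a map $\bar\beta\colon P^{13}(16)\to P$. Stably, $p\bar\beta$ is an extension $S^7\cup_{16}e^8\to S^0$ of $8\sigma$, whose $e$-invariant is $1/2$. By \cite[Proposition~12.3]{A}, this extension pulls the unit back to
\[
8\in\Z_{16}=\rKO^0(S^7\cup_{16}e^8).
\]
Here real and complex $K$-theory agree, as complexification is an isomorphism on $S^8$. Multiplication by a generator of $KO^{-4}(pt)$ maps $KO^{-8}(pt)$ isomorphically onto $KO^{-12}(pt)$. Hence
\[
\theta(\kappa\bar\beta)=(p\bar\beta)^*\omega=8\in\Z_{16}=\rKO^1(P^{13}(16)).
\]

The mod 16 Moore spectrum has a self-map of degree 8 that induces an isomorphism in $K$-theory, and hence in $KO$-theory~\cite[Lemma~12.5]{A}. By the Freudenthal theorem it is realized by maps $P^{k+8}(16)\to P^k(16)$ for all $k\ge13$. Let $A_j\colon P^{8j+5}(16)\to P^{13}(16)$ be the composite of $j-1$ of these maps, and put $\xi_j=\kappa\bar\beta A_j$. Then $\theta(\xi_j)\neq0$.

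Let $x_j$ be the restriction of $\xi_j$ to $S^{8j+4}$. It is killed by 16. If it were trivial as a stable spherical fibration, then the stable spherical fibration of $\xi_j$ would be pulled back from $S^{8j+5}$. This would give $\theta(\xi_j)=0$ by \eqref{eq:vanish}, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:circle}, \ref{thm:gauge} and~\ref{thm:higher}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W\subset X$ be the punctured summand $M$, or a normal disk bundle of the given sphere~\cite[Section~9.3]{FQ}. In either case there is a class $a\in H_2(W;\Z)$ with non-zero image in $H_2(X;\Z_2)$. Apply Proposition~\ref{prop:loops} with $B=S^2$ or $T^2$. Since $X$ is smooth, $\ks(E_{\gamma_a})=h^*\hat a$. The mod 2 class $\hat a$ is Poincar\'e dual to the image of $a$ in $H_2(X\times B;\Z_2)$, so it is non-zero. As $h$ is a homotopy equivalence, $\ks(E_{\gamma_a})\neq0$.
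\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $W$ be the punctured $M$, and let $a_1,\dots,a_r$ be a basis of $H_2(W;\Z)$. Suppose that $\gamma=\prod\gamma_{a_i}^{n_i}$ lies in the image of $i_1$, and put $a=\sum n_ia_i$. Then $E_\gamma\to S^2$ is smoothable, so $a$ vanishes in $H_2(X;\Z_2)$ by \eqref{eq:classes}. Hence all $n_i$ are even. So the subgroup of the cokernel generated by the $\gamma_{a_i}$ surjects onto $\Z_2^r$.

Now let $X$ be simply-connected and definite. Take $M=X$, oriented to be negative definite. By Donaldson's theorem, $H^2(X;\Z)$ has an orthogonal basis $e_1,\dots,e_r$ with $e_i^2=-1$. Let $C=\sum\pm e_i$, with any choice of signs. The class $c=h^*C$ reduces to $w_2(E_\gamma)=w_2(T_vE_\gamma)$, so it is the first Chern class of a $\Spin^c$-structure on $T_vE_\gamma$. We have $C^2=\sigma(X)$ and $c^3=0$. By \eqref{eq:classes} and \eqref{eq:index},
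\[
\langle c_1(\calD),[S^2]\rangle=-\tfrac12\langle C,a\rangle.
\]
Since $b_+(X)=0$, this vanishes by Theorem~\ref{thm:constraint}(1). Varying the signs gives $a=0$. Thus the $\gamma_{a_i}$ are linearly independent in the cokernel.
\end{proof}

In the next two proofs we put
\[
N=\#_{i=1}^{p}(S^1\times Y_i)\#_{j=1}^{q}(S^2\times\Sigma_j).
\]

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
By the classification of indefinite forms and Freedman's theorem~\cite{FQ}, $M$ is homeomorphic to $M'\#R$, where $R$ is the $E_8$-manifold with one of its orientations. We have $\ks(R)=1$. Put $Z=M'\#N$. Choose $u\in H^1(Z;\Z_2)$ and a smooth loop $\delta$ in the punctured $N$ with $\langle u,\delta\rangle=1$.

Frame $TN$ along $\delta$. Form the fiberwise connected sum of $Z\times S^1$, along the graph of $\delta$, with $R\times S^1$, along a constant section. This is a bundle $E\to S^1$ with fiber $Z\#R$, which is homeomorphic to $X$. The trace of the connected sum is a bordism over $Z$ from $(Z\times S^1)\sqcup(R\times S^1)$ to $E$. Here $Z\times S^1$ maps to $Z$ by projection, and $R\times S^1$ maps to $Z$ through $\delta$. The characteristic number $\ks\cup u$ is zero on $Z\times S^1$, because $H^5(Z;\Z_2)=0$. On $R\times S^1$ it equals $\ks(R)\langle u,\delta\rangle=1$. Hence $\ks(E)\neq0$.
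\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
We may assume $\sigma(M)<0$. By the theorems of Donaldson and Freedman, we can identify $M$ topologically with
\[
n(S^2\times S^2)\#m(-\CP^2),\qquad m=-\sigma(M)\ge1.
\]
Let $C\in H^2(M;\Z)$ be the sum of the generators of the $m$ summands $-\CP^2$. It is characteristic, and $C^2=\sigma(M)=\sigma(X)$.

We first construct the bundle. As in \cite{B,KN}, choose diffeomorphisms $f_1,\dots,f_n$, where $f_i$ is supported in the $i$-th punctured $S^2\times S^2$ and acts on its second cohomology by $-1$. Let $W$ be a punctured copy of $-\CP^2$ in $M$, and let $a$ be twice a generator of $H_2(W;\Z)$. The $f_i$ and the loop $\gamma_a$ have disjoint supports, so together they define a bundle
\[
M\to E_M\to B=T^n\times S^2.
\]
They are all the identity on a ball $\Delta\subset M$. Let $E$ be the fiberwise connected sum of $E_M$ and $N\times B$ along $\Delta\times B$.

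To see that $E$ is a smoothable manifold, let $Z\to S^2$ be the $(-\CP^2)$-bundle defined by $\gamma_a$. It is the union of a $W$-bundle $Z^\circ$ and $D^4\times S^2$. Since $a$ is even, $\ks(Z)=0$. As $H^3(D^4\times S^2;\Z_2)=0$, the obstruction relative to $D^4\times S^2$ vanishes too. By (K1), the product smooth structure on $\partial Z^\circ=S^3\times S^2$ extends over $Z^\circ$. The manifold $E$ is the union of $T^n\times Z^\circ$ and a smooth bundle along $T^n\times S^3\times S^2$, so it has a smooth structure.

Next we compute the characteristic classes of $E_M$. The bundle $H^+(E_M)$ is the sum of the non-trivial line bundles on the $n$ circle factors. So $w_n(H^+(E_M))$ is the pull-back of the top class of $T^n$. The Serre spectral sequence identifies $H^2(E_M,\Delta\times B)$ with the monodromy-invariant part of $H^2(M)$, with $\Z$ or $\Z_2$ coefficients. Hence $C$ extends uniquely to a class $c\in H^2(E_M,\Delta\times B;\Z)$, and $c$ reduces to $w_2(T_vE_M)$. Over $\{pt\}\times S^2$ we have $c=h^*C$, with $h$ as in Proposition~\ref{prop:loops}. Therefore \eqref{eq:classes} gives
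\begin{equation}\label{eq:odd}
\tfrac1{48}\bigl\langle c^3-p_1c,[E_M|_{S^2}]\bigr\rangle=-\tfrac12\langle C,a\rangle=\pm1.
\end{equation}

Suppose now that $E\to B$ is smoothable. Stiefel--Whitney classes, rational Pontryagin classes and the bundles $H^+$ depend only on the topological bundle, so the computations above apply to the smoothing.

If $p=q=0$, choose a $\Spin^c$-structure on $T_vE$ with Chern class $c$. By \eqref{eq:index} and \eqref{eq:odd}, $c_1(\calD)$ is odd on $S^2$. Thus $c_1(\calD)\,w_n(H^+(E))\neq0$ mod 2, contradicting Theorem~\ref{thm:constraint}(1).

If $p+q>0$, choose a map $u\colon N\to S^1$ that equals $1$ on the ball used for the connected sum. We require it to represent the class of the circle factor on each $S^1\times Y_i$, and a primitive class of $H^1(\Sigma_j;\Z)$ on each $S^2\times\Sigma_j$. The cohomology of $S^1$ with coefficients in $\lambda$ vanishes, and that of $\Sigma_j$ with coefficients in $u^*\lambda$ lies in degree one. Hence $H^2(N;u^*\lambda)=0$.

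Let $L\to E$ be the $O(2)$-bundle that equals $u^*(\lambda\oplus\R)$ on the $N$-part and the complex line bundle with relative Chern class $c$ on the $M$-part. Since $N$ is spin and $w_1(\lambda)^2=0$, equation \eqref{eq:w2} holds for $T_vE$ on both parts. It then holds on $E$ by the Mayer--Vietoris sequence, because $H^1(S^3\times B;\Z_2)$ is pulled back from $B$. So $T_vE$ has a $\Spincm$-structure with characteristic bundle $L$. Its local system $\ell$ is non-trivial on the fibers, and $H^2(X;\ell\otimes\R)=H^2(M;\R)$. Consequently
\[
\tilde c_1^2=C^2=\sigma(X),\qquad b_+^\ell=n,\qquad H^+(E,\ell)\cong H^+(E_M).
\]
By Lemma~\ref{lem:index} and \eqref{eq:odd}, the class $w_2(\calD)$ is non-zero on $S^2$, and hence so is $w_2(-\calD)$. Thus $w_2(-\calD)\,w_n(H^+(E,\ell))\neq0$, contradicting Theorem~\ref{thm:constraint}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $x_j$ be as in Proposition~\ref{prop:R4}. If $X$ is homeomorphic to $S^4$, let $E\to S^{8j+4}$ be the fiberwise one-point compactification of the $\R^4$-bundle $x_j$. The stable tangent bundle of $E$ restricts to $x_j$ on the zero section. It therefore does not lift to $BO$, and $E$ has no smooth structure.

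Now let $X$ be homeomorphic to $N\#(S^1\times S^3)$, and put $k=8j+3$. Identify $\R^4$ with the quaternions $\HH$. Represent $x_j$ by a based family $\{g_b\}_{b\in S^k}$ of homeomorphisms of $\HH$ fixing $0$. Replacing $g_b$ by $v\mapsto g_b(1)^{-1}g_b(v)$ changes $x_j$ by the class of a vector bundle, and so does not change its image in $\pi_{k+1}(B(\Top/O))$. We may thus assume that $g_b(1)=1$ for all $b$.

Take a chart $U\cong\HH$ in $N$. Let $\phi_0,\phi_1\colon\HH\to U$ be orientation-preserving diffeomorphisms onto two open round balls with disjoint closures. Let $E$ be the quotient of $(N\setminus\{\phi_0(0),\phi_1(0)\})\times S^k$ by the relation
\[
(\phi_0(v),b)\sim\bigl(\phi_1(g_b(v)^{-1}),b\bigr)\qquad(v\in\HH\setminus\{0\}),
\]
where the inverse is taken in $\HH$. Then $E$ is a closed topological manifold, and $E\to S^k$ is a topological submersion. A proper submersion with manifold fibers is a fiber bundle~\cite[Essay~II, \S1]{KS}. Since quaternionic inversion preserves orientation, the fiber over the base point is $N\#(S^1\times S^3)$.

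An arc in $U$ from $\phi_0(1)$ to $\phi_1(1)$ that misses the two punctures closes up in every fiber. This gives a map $\psi\colon S^1\times S^k\to E$. The coordinates on $U$ trivialize the vertical tangent microbundle along the arc. The two ends are glued by the germ of $g_b$ at $1$, composed with germs of orientation-preserving diffeomorphisms that do not depend on $b$. The family of germs of $g_b$ at $1$ is homotopic to $\{g_b\}$ through the maps $v\mapsto g_b(t+v)-g_b(t)$, for $t\in I$. Hence $\psi^*TE$ is stably the pull-back of $\pm x_j$ under the collapse $S^1\times S^k\to S^{k+1}$.

This collapse has a right homotopy inverse after one suspension, so it induces an injection on homotopy classes of maps to the loop space $B(\Top/O)$. Therefore $\psi^*TE$ does not lift to $BO$, and $E$ has no smooth structure.

In both cases the bundle is non-smoothable, so its clutching map does not come from $\Diff(X)$.
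\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J. F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{AP} J. F. Adams and S. B. Priddy, \emph{Uniqueness of $BSO$}, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 475--509.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic operators. V}, Ann. of Math. \textbf{93} (1971), 139--149.

\bibitem{B} D. Baraglia, \emph{Constraints on families of smooth 4-manifolds from Bauer--Furuta invariants}, arXiv:1907.03949.

\bibitem{BK} D. Baraglia and H. Konno, \emph{A note on the Nielsen realization problem for $K3$ surfaces}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4079--4087.

\bibitem{BM} A. L. Blakers and W. S. Massey, \emph{Products in homotopy theory}, Ann. of Math. \textbf{58} (1953), 295--324.

\bibitem{CSS} D. Crowley, T. Schick and W. Steimle, \emph{The Gromoll filtration, Toda brackets and positive scalar curvature}, J. Topol. \textbf{11} (2018), 1077--1111.

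\bibitem{FH} D. S. Freed and M. J. Hopkins, \emph{Reflection positivity and invertible topological phases}, Geom. Topol. \textbf{25} (2021), 1165--1330.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Math. Series 39, 1990.

\bibitem{GGHKP} D. Gabai, D. T. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, Forum Math. Pi \textbf{14} (2026), e9.

\bibitem{GRW} S. Galatius and O. Randal-Williams, \emph{Algebraic independence of topological Pontryagin classes}, arXiv:2208.11507.

\bibitem{G} D. Galvin, \emph{The Casson--Sullivan invariant for homeomorphisms of 4-manifolds}, arXiv:2405.07928.

\bibitem{KKN} T. Kato, H. Konno and N. Nakamura, \emph{Rigidity of the mod 2 families Seiberg--Witten invariants and topology of families of spin 4-manifolds}, arXiv:1906.02943.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.

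\bibitem{KMT} H. Konno, A. Mallick and M. Taniguchi, \emph{Exotic Dehn twists on 4-manifolds}, arXiv:2306.08607.

\bibitem{KN} H. Konno and N. Nakamura, \emph{Constraints on families of smooth 4-manifolds from $\Pin^-(2)$-monopole}, arXiv:2003.12517.

\bibitem{KK} M. Krannich and A. Kupers, \emph{Pontryagin--Weiss classes and a rational decomposition of spaces of homeomorphisms}, arXiv:2504.20265.

\bibitem{LX} J. Lin and Y. Xie, \emph{Configuration space integrals and formal smooth structures}, arXiv:2310.14156.

\bibitem{May} J. P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, with contributions by F. Quinn, N. Ray and J. Tornehave, Lecture Notes in Math. 577, 1977.

\bibitem{N} N. Nakamura, \emph{$\Pin^-(2)$-monopole equations and intersection forms with local coefficients of four-manifolds}, Math. Ann. \textbf{357} (2013), 915--939.

\bibitem{OPR} P. Orson, M. Powell and O. Randal-Williams, \emph{Smoothing topological pseudo-isotopies of 4-manifolds}, arXiv:2507.16984.

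\bibitem{P} B. Perron, \emph{Pseudo-isotopies et isotopies en dimension quatre dans la cat\'egorie topologique}, Topology \textbf{25} (1986), 381--397.

\bibitem{Q} F. Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem{T} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, 1962.

\bibitem{W} C. T. C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\end{thebibliography}

\end{document}
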